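\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\bP{\mathbb P}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\newcommand{\PP}{\mathit{PP}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant cohomology of singular toric varieties]
{The equivariant cohomology of fake weighted projective spaces
and other toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the integral equivariant cohomology
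of any fake weighted projective space modulo torsion, and show that this
ring lifts to a subalgebra. On an arbitrary toric variety, $j!$ times a
piecewise polynomial of degree $j$ comes from an equivariant cohomology
class, and the factor $j!$ is optimal, even for projective orbifolds. We
also compute the whole ring, torsion included, once the primes up to half
the dimension are inverted. This bound is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a fan in a lattice $N\cong\Z^n$ with dual $M$, and let $X$
be its toric variety, acted on by the compact torus $T=N_\R/N$. We write
$H_T^*(X)$ for the integral cohomology of the Borel construction $X_T$; it
is an algebra over the polynomial ring $S=H^*(BT)=\operatorname{Sym}M$.
Restricting classes to orbits gives a homomorphism
\begin{equation}\label{kappa}
  \kappa\colon H_T^*(X)\longrightarrow\PP[\Sigma]
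\end{equation}
to the algebra of piecewise polynomials on $\Sigma$ with integer
coefficients.

Bahri, Franz and Ray \cite{BFR} proved that $\kappa$ is bijective if $X$ is
projective and has no cohomology in odd degrees. Their main result
\cite[Theorem~3.7]{BFR} gives generators and relations when $X$ is a
weighted projective space; Tymoczko \cite{Ty} later studied bases and
structure constants for these spaces. Franz \cite{Fr} removed the assumption
of projectivity. Bahri, Sarkar and Song \cite{BSS} and Darby, Kuroki and Song
\cite{DKS} obtained descriptions by weighted face rings for toric and torus
orbifolds. All these results on general varieties and orbifolds require the
odd cohomology to vanish, a condition that already fails for toric surfaces.
Here we do without it.

We begin with the complete fans having $n+1$ rays, whose varieties are the
\emph{fake weighted projective spaces}. Such a space is a genuine weighted
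projective space when the primitive ray generators span $N$. Otherwise the
quotient of $N$ by their span is a non-zero group, isomorphic to
$H^{2n-1}(X)$ \cite[Proposition~2.2]{KMZ}. Theorem~\ref{fake} extends
\cite[Theorem~3.7]{BFR} to the whole family: $H_T^*(X)$ is the direct sum of
its torsion ideal and a subalgebra isomorphic to $\PP[\Sigma]$, which we
present in terms of the edge lengths of a lattice simplex.

This suggests that $\kappa$ might be surjective for every fan, and even that
\begin{equation}\label{guess}
  H_T^*(X)\cong H^*(\Sigma;\cA)
\end{equation}
as $S$-algebras, where $\cA$ is the sheaf of piecewise polynomials on
$\Sigma$. Theorem~\ref{torsion} proves \eqref{guess} over $\Z$ for all toric
surfaces and threefolds and for all toric varieties with isolated
singularities. In general it proves \eqref{guess} after inverting the primes
$p\le n/2$. Over $\Z$, however, both statements are false, and we find the
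exact extent to which surjectivity can fail. By Theorem~\ref{sharp},
\begin{quote}
\emph{the least positive integer that annihilates the cokernel of $\kappa$
in degree $2j$ for all toric varieties is $j!$.}
\end{quote}
The bound is attained by a projective toric orbifold. Moreover, the cokernel
can have $p$-torsion in every dimension $n\ge18p+4$, while it has none for
$n\le2p$. We do not determine the threshold between these two bounds, nor the
torsion ideal at the primes excluded by Theorem~\ref{torsion}.

Two of our tools are borrowed. The bases in Section~\ref{generators} come
from Bhargava's $p$-orderings \cite{Bh}. The toric Frobenius maps of
Section~\ref{recover} were used by Totaro \cite{To}, and by Weber
\cite[Theorem~1.7]{We} to compute non-equivariant Borel--Moore homology with
the primes up to about $n/2$ inverted.

\section{From piecewise polynomials to equivariant cohomology}\label{lifting}

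For a cone $\sigma\in\Sigma$, let $N_\sigma$ be the lattice in its linear
hull, $T_\sigma\subset T$ the corresponding subtorus, and
$\Z[\sigma]=H^*(BT_\sigma)$ the symmetric algebra on $N_\sigma^\vee$. A
piecewise polynomial is a family $f_\sigma\in\Z[\sigma]$ compatible with
restriction to faces. Those of polynomial degree $j$ form the group
$\PP^j[\Sigma]$, placed in degree $2j$. For any fan, $X$ is equivariantly
homotopy equivalent to the homotopy colimit of the orbits $T/T_\sigma$
\cite[\S\S1--2]{Fr}. Hence
\begin{equation}\label{hocolim}
  X_T\simeq\hocolim_{\sigma\in\Sigma}BT_\sigma
\end{equation}
over $BT$, and $\kappa$ is given by restriction to the $BT_\sigma$. We treat
\eqref{hocolim} as an identification.

By a \emph{piecewise $j$-linear form} we mean a compatible family $\omega$ of
tensors $\omega_\sigma\in(N_\sigma^\vee)^{\otimes j}$.

\begin{lemma}\label{forms}
There is an additive map $\omega\mapsto[\omega]$ from piecewise $j$-linear
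forms to $H_T^{2j}(X)$ such that
\begin{enumerate}
\item $\kappa[\omega]$ is the function $v\mapsto\omega(v,\dots,v)$;
\item $[\omega\otimes\omega']=[\omega][\omega']$;
\item $[\omega]$ does not change if the arguments of $\omega$ are permuted;
\item for $m\in M$, the class $[m]$ is the image of $m\in H^2(BT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a lattice $L$, let $K(L)$ be the simplicial abelian group whose
$k$-simplices are the normalised $L$-valued $2$-cocycles on $\Delta^k$. The
singular complex of $B(L_\R/L)$ is a simplicial abelian group whose only
homotopy group is $\pi_2=L$, so the Dold--Kan correspondence makes it
naturally weakly equivalent to $K(L)$. By \eqref{hocolim} we may therefore
replace $X_T$ by the simplicial set with $k$-simplices
$(\sigma_0\le\dots\le\sigma_k;z)$, where $z\in K(N_{\sigma_0})_k$. Define a
$2j$-cochain by
\[
  (\sigma_0\le\dots\le\sigma_{2j};z)\longmapsto
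  \omega_{\sigma_0}(z\cup\dots\cup z)
  =\omega_{\sigma_0}(z_{012},z_{234},\dots,z_{2j-2,2j-1,2j}).
\]
Since $\omega$ is compatible, the values on all faces of a simplex can be
computed with the single form $\omega_{\sigma_0}$. So this cochain is a
cocycle, and its class $[\omega]$ satisfies (1), (2) and (4). Transposing two
adjacent arguments changes the cocycle, up to sign, by the coboundary of
$\omega_{\sigma_0}(z\cup\dots\cup(z\cup_1z)\cup\dots\cup z)$, where $\cup_1$
is Steenrod's cup-one product \cite{St}. This gives (3).
\end{proof}

\begin{proposition}\label{factorial}
For every fan, the image of $\kappa$ contains $j!\,\PP^j[\Sigma]$.
\end{proposition}

\begin{proof}
Given $f\in\PP^j[\Sigma]$, let $\omega_\sigma(v_1,\dots,v_j)$ be the
coefficient of $t_1\cdots t_j$ in $f_\sigma(t_1v_1+\dots+t_jv_j)$. This is a
piecewise $j$-linear form, and $\kappa[\omega]=j!\,f$.
\end{proof}

\section{Generators and relations}\label{generators}

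In this section $X$ is a fake weighted projective space. Then $\Sigma$ is the
normal fan of a simplex with vertices $m_0,\dots,m_n\in M$. Let $\sigma_k$ be
the maximal cone belonging to $m_k$, and let $\ell_{ik}$ be the largest
integer dividing $m_i-m_k$, with $\ell_{kk}=0$. Define piecewise linear
functions by
\[
  a_i=m_i-m_k\quad\text{on }\sigma_k .
\]
Thus $a_i-a_k=m_i-m_k$ is globally linear. For $\alpha\in\N^{n+1}$ put
$|\alpha|=\sum\alpha_i$ and
\begin{equation}\label{content}
  d_\alpha=\gcd_{0\le k\le n}\ \prod_{i=0}^n\ell_{ik}^{\,\alpha_i},
  \qquad
  a_\alpha=\frac1{d_\alpha}\prod_{i=0}^na_i^{\alpha_i},
\end{equation}
where $0^0=1$. By Gauss's lemma, $d_\alpha$ is the largest integer dividing
$\prod a_i^{\alpha_i}$ in $\PP[\Sigma]$. The number $d_\alpha$ and the
product both vanish exactly when all $\alpha_i$ are positive, and then we set
$a_\alpha=0$. We identify a subset $I\subset\{0,\dots,n\}$ with its indicator
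vector, and write $e_i$ for the unit vectors.

Let $\cR$ be the commutative $S$-algebra with generators $y_\alpha$ of degree
$2|\alpha|$ and relations
\begin{subequations}\label{relations}
\begin{gather}
  y_0=1,\qquad y_\gamma=0\quad\text{if }d_\gamma=0,\label{zero}\\
  y_\alpha y_\beta=\frac{d_{\alpha+\beta}}{d_\alpha d_\beta}\,
    y_{\alpha+\beta},\label{product}\\
  \frac{d_{\beta+e_i}}g\,y_{\beta+e_i}-\frac{d_{\beta+e_k}}g\,y_{\beta+e_k}
  =\frac{d_\beta\,(m_i-m_k)}g\,y_\beta .\label{exchange}
\end{gather}
\end{subequations}
Here $d_\alpha\ne0$, $d_\beta\ne0$, $i\ne k$ and
$g=\gcd(d_{\beta+e_i},d_{\beta+e_k})$, which is non-zero. The $a_\alpha$
satisfy these equations over $\Q$. It follows that $g$ divides
$d_\beta\ell_{ik}$, so the coefficient on the right of \eqref{exchange} lies
in $M$.

Fix a prime $p$, let $\nu_p$ be the $p$-adic valuation, and put
$\delta(i,k)=\nu_p(\ell_{ik})$. A \emph{$p$-ordering} of the vertices is a
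numbering in which, for each $k$, the sum $\sum_{i<k}\delta(i,l)$ takes its
least value over $l\ge k$ at $l=k$. One is found by choosing the vertices in
turn.

\begin{lemma}\label{basis}
For a $p$-ordering, the functions $a_{\{0,\dots,k-1\}}$ with $0\le k\le n$
form a basis of $\PP[\Sigma]\otimes\Z_{(p)}$ over $S\otimes\Z_{(p)}$.
\end{lemma}

\begin{proof}
The $k$-th function vanishes on $\sigma_0,\dots,\sigma_{k-1}$. On $\sigma_k$
it is a unit of $\Z_{(p)}$ times $\prod_{i<k}(m_i-m_k)/\ell_{ik}$, by the
choice of ordering. The factors of this product are the primitive equations
of the distinct walls $\sigma_i\cap\sigma_k$. So if $f$ vanishes on
$\sigma_0,\dots,\sigma_{k-1}$, then $f_{\sigma_k}$ is divisible by the
product, and subtracting a unique multiple of the $k$-th function makes $f$
vanish on $\sigma_k$ too.
\end{proof}

Call $\beta+e_i$ and $\beta+e_k$ \emph{neighbours}, for any
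$\beta\in\N^{n+1}$.

\begin{lemma}\label{connected}
For any integers $j$ and $b$, any two elements of
\[
  \Omega_j(b)=\Bigl\{\,\alpha:\ |\alpha|=j,\quad
  \sum_i\alpha_i\,\delta(i,k)\ge b\ \text{ for all }k\,\Bigr\}
\]
are joined by a chain of neighbours in $\Omega_j(b)$.
\end{lemma}

\begin{proof}
We use only that $\delta$ is symmetric, is infinite exactly on the diagonal,
and satisfies $\delta(i,l)\ge\min\{\delta(i,k),\delta(k,l)\}$. We argue by
induction on the number of indices, the case of one index being trivial.
Subtracting a constant from $\delta$ and $j$ times this constant from $b$, we
may assume that $\min\delta=0$. Then $\delta(i,k)>0$ is an equivalence
relation with at least two classes. The inequalities defining $\Omega_j(b)$
are separate conditions on the restrictions of $\alpha$ to the classes, and
they remain true when $\alpha$ increases. By induction, two elements having
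the same sum on each class are joined.

Now suppose that $\alpha$ has a larger sum than $\alpha'$ on a class $E$, and
hence a smaller sum on some class $E'$. By what we have just seen, we may
assume that $\alpha$ agrees with $\alpha'+he_i$ on $E$, where $i\in E$ and
$h>0$. For $k\in E'$, the neighbour $\alpha-e_i+e_k$ lies in $\Omega_j(b)$,
and its sums are closer to those of $\alpha'$. Repeating this step completes
the proof.
\end{proof}

\begin{theorem}\label{fake}
Let $X$ be a fake weighted projective space.
\begin{enumerate}
\item The assignment $y_\alpha\mapsto a_\alpha$ is an isomorphism
$\cR\to\PP[\Sigma]$.
\item The map $\kappa$ has a section that is a homomorphism of $S$-algebras,
and
\[
  H_T^*(X)=\cR\oplus\operatorname{Tors}H_T^*(X).
\]
\item The $a_I$ with $|I|\le n$ generate $\PP[\Sigma]$ as an $S$-module, and
this module is free of rank $n+1$. For $0\le j\le n$ let
$D_j=\lcm\{d_I:|I|=j\}$, and choose integers $h_I$ with
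$\sum_{|I|=j}h_ID_j/d_I=1$. Then the functions $\sum_{|I|=j}h_Ia_I$ form a
basis.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to prove (1) after localising at each prime $p$. Surjectivity
follows from Lemma~\ref{basis}. Since the target is free of rank $n+1$,
injectivity follows if $\cR\otimes\Z_{(p)}$ is generated by $n+1$ elements as
a module. By \eqref{product} the $y_\alpha$ generate it, and by the graded
Nakayama lemma we may work modulo the ideal generated by $M$.

Let $|\alpha|=j$, with $b=\nu_p(d_\alpha)$ finite. Note that $\Omega_j(b)$
consists of the $\gamma$ with $|\gamma|=j$ and $p^b\mid d_\gamma$. The
element $p^{-b}d_\gamma y_\gamma$ is the same for neighbours $\beta+e_i$ and
$\beta+e_k$ in this set: if $d_\beta=0$ both elements vanish, and otherwise
we multiply \eqref{exchange} by the integer $g/p^b$. By
Lemma~\ref{connected}, $y_\alpha$ is therefore a multiple of $y_\gamma$ for
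every $\gamma\in\Omega_j(b)$. If $j>n$ we may take $\gamma$ with
$d_\gamma=0$, so that $y_\alpha=0$. If $j\le n$ we take a fixed $\gamma$ that
maximises $\nu_p(d_\gamma)$ subject to $|\gamma|=j$. This leaves one
generator for each $j\le n$, and proves (1).

For (2), consider
\[
  \omega_\alpha=\frac1{d_\alpha}\,
  a_0^{\otimes\alpha_0}\otimes\dots\otimes a_n^{\otimes\alpha_n},
\]
with $\omega_\alpha=0$ if $d_\alpha=0$. On $\sigma_k$ the tensor product is
divisible by $\prod_i\ell_{ik}^{\alpha_i}$, so $\omega_\alpha$ is an integral
piecewise multilinear form. The form $\omega_\alpha\otimes\omega_\beta$ is a
permutation of $(d_{\alpha+\beta}/d_\alpha d_\beta)\,\omega_{\alpha+\beta}$.
Likewise, the two terms of
\[
  \frac{d_\beta}g\,\omega_\beta\otimes a_i
  -\frac{d_\beta}g\,\omega_\beta\otimes a_k
  =\omega_\beta\otimes\frac{d_\beta\,(m_i-m_k)}g
\]
are permutations of $(d_{\beta+e_i}/g)\,\omega_{\beta+e_i}$ and
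$(d_{\beta+e_k}/g)\,\omega_{\beta+e_k}$. By Lemma~\ref{forms}, the classes
$[\omega_\alpha]$ satisfy \eqref{relations}, and
$\kappa[\omega_\alpha]=a_\alpha$. In view of (1), this defines the section.
The kernel of $\kappa$ is the torsion ideal, because $\PP[\Sigma]$ is
torsion-free and $\kappa\otimes\Q$ is bijective for simplicial fans
\cite[\S2]{BFR}.

Lemma~\ref{basis} shows that the $a_I$ generate, and that
$\PP[\Sigma]/M\,\PP[\Sigma]$ is infinite cyclic in each degree $2j\le2n$ and
zero in all others. All $a_i$ have the same image $a$ in this quotient, so
$a_I$ has image $a^{|I|}/d_I$, and $a^j/D_j$ is a generator. The functions in
(3) lift these generators. Hence they generate $\PP[\Sigma]$, and they form a
basis because the rank is $n+1$.
\end{proof}

\begin{remark}
The presentation can be made finite by keeping only the generators and
relations of degree at most $4n$. Indeed, the proof of (1) then shows that
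the $S$-span of the generators is spanned in degrees at most $2n$, and is
therefore closed under multiplication.

For a weighted projective space $\bP(\chi)$ there is no torsion. With the
smallest simplex we have $\ell_{ik}=\lcm(\chi)/\lcm(\chi_i,\chi_k)$, and the
$a_I$ are the generators of \cite[Theorem~3.7]{BFR}. The relations given
there define the ring only after torsion is divided out. For
$\chi=(1,1,2)$, for example, they imply $2a_1a_{\{0,2\}}=0$ but not
$a_1a_{\{0,2\}}=0$. The relations \eqref{relations} need no such correction.
\end{remark}

\section{Recovering the torsion}\label{recover}

Now let $\Sigma$ be any fan, with $n\ge2$. As in \cite{BBFK}, we regard
$\Sigma$ as a space whose open sets are the subfans. Let $\cA^j$ be the sheaf
$\Sigma'\mapsto\PP^j[\Sigma']$, and $\cA=\bigoplus_j\cA^j$. Its cohomology is
computed by the cochains that assign an element of $\Z[\sigma_0]$ to each
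chain of cones $\sigma_0<\dots<\sigma_i$. With the cup product,
$H^*(\Sigma;\cA)$ is an $S$-algebra, in which $H^i(\Sigma;\cA^j)$ has degree
$i+2j$. From \eqref{hocolim} we get a multiplicative spectral sequence
\begin{equation}\label{ss}
  E_2^{i,2j}=H^i(\Sigma;\cA^j)\Longrightarrow H_T^{i+2j}(X),
\end{equation}
whose odd rows vanish and whose edge homomorphism is $\kappa$. Let $F^i$ be
the filtration of $H_T^*(X)$. For $m\ge1$, the $m$-th power maps of the tori
$T_\sigma$ induce commuting ring endomorphisms $\psi_m$ of $H_T^*(X)$. They
act on \eqref{ss}, and on $E_2^{i,2j}$ they act as multiplication by $m^j$.

Call a cone $\sigma$ \emph{$p$-smooth} if its primitive generators form a
basis of $N_\sigma\otimes\Z_{(p)}$. Let $s_p$ be the largest codimension of a
cone of $\Sigma$ that is not $p$-smooth, or $-1$ if there is none. It is at
most the complex dimension of the singular locus of $X$.

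\begin{lemma}\label{vanishing}
We have $H^i(\Sigma;\cA)\otimes\Z_{(p)}=0$ for $i>s_p+1$.
\end{lemma}

\begin{proof}
Work over $\Z_{(p)}$. On the subfan of $p$-smooth cones the sections of $\cA$
are Stanley--Reisner rings, so $\cA$ is flabby there. The direct image
$\mathcal F$ of this restriction is flabby on $\Sigma$. The kernel and
cokernel of $\cA\to\mathcal F$ are supported on the complement of the subfan,
which is closed and of dimension at most $s_p$. They therefore have no
cohomology above degree $s_p$, and the two long exact sequences give the
claim.
\end{proof}

Let $G$ be the intersection of the circles $T_\rho$, taken over all rays
$\rho$ of $\Sigma$.

\begin{lemma}\label{top}
The columns $i\ge n$ of \eqref{ss} vanish, and no non-zero differential ends
in column $n-1$. This column is $\tilde H^*(BG)$ if $\Sigma$ is complete, and
zero otherwise. Moreover, $H_T^*(X)=U\oplus F^{n-1}$ for an $S$-subalgebra
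$U$ that is stable under all $\psi_m$.
\end{lemma}

\begin{proof}
The constant sheaf $\cA^0$ has no higher cohomology, because the poset
$\Sigma$ has a least element. For $j>0$ we may discard the zero cone. The
order complex $Z$ of the remaining cones is a subcomplex of an
$(n-1)$-sphere, and $\cA^j$ is a quotient of the constant sheaf
$S^j=H^{2j}(BT)$. So the columns $i\ge n$ vanish, and there is a surjection
\begin{equation}\label{onto}
  H^{n-1}(Z;S^j)\longrightarrow H^{n-1}(\Sigma;\cA^j).
\end{equation}
If $\Sigma$ is not complete the source is zero, and we take $U=H_T^*(X)$.

Assume that $\Sigma$ is complete. Then $Z$ is a sphere, $G$ is finite cyclic,
and $H^*(BG)$ is the quotient of $S$ by the linear forms that vanish on some
ray. The source of \eqref{onto} is $S^j$. If $f\in S^j$ vanishes on a ray
$\rho$, then \eqref{onto} kills it, since it is represented by a cochain
supported on one maximal chain beginning with $\rho$. The inclusions
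$G\subset T_\sigma$ define a map $\eta\colon Z\times BG\to X_T$, and the
composite of \eqref{onto} with the induced map
$H^{n-1}(\Sigma;\cA^j)\to H^{n-1}(Z;H^{2j}(BG))$ is the restriction
$S^j\to H^{2j}(BG)$. The induced map is therefore bijective for $j>0$. Since
the spectral sequence of $Z\times BG$ degenerates, no differential of
\eqref{ss} hits column $n-1$.

Write $\eta^*u=1\times u'+\zeta\times\lambda(u)$, where $\zeta$ generates
$H^{n-1}(Z)$. As $Z\to X_T$ is null-homotopic, $\lambda$ takes values in
$\tilde H^*(BG)$, and we have just shown that it maps $F^{n-1}$ isomorphically
onto this group. Its kernel $U=(\eta^*)^{-1}(1\times H^*(BG))$ has the
required properties.
\end{proof}

\begin{theorem}\label{torsion}
Let $R$ be a subring of $\Q$, and put $c_p=\min\{n-2,\,s_p+1\}$.
\begin{enumerate}
\item If $c_p\le2p-2$ for every prime $p$ not invertible in $R$, then
\eqref{ss} degenerates over $R$, and $\kappa\otimes R$ is surjective.
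\item If $c_p\le2p-3$ for every such prime, then there is an isomorphism
\[
  H_T^*(X;R)\cong H^*(\Sigma;\cA)\otimes R
\]
of graded $S$-algebras, under which $\kappa$ is the projection to $H^0$.
\end{enumerate}
In particular, \textup{(2)} applies when the primes $p\le n/2$ are invertible.
It applies to $R=\Z$ when $n\le3$ or $X$ has isolated singularities. Part
\textup{(1)} applies to $R=\Z$ when $n=4$.
\end{theorem}

\begin{proof}
If $R=\Q$, we replace it by $\Z_{(p)}$ for a large prime $p$. So let $p$ be a
prime that is not invertible in $R$, and let $m$ be a primitive root modulo
$p$. By Lemmas \ref{vanishing} and~\ref{top}, a differential $d_{2k+1}$ with
$k\ge1$ that is non-zero over $\Z_{(p)}$ ends in a column $i\le c_p$. Under
the hypothesis of (1) this forces $k\le p-2$. The differential commutes with
$\psi_m$, so it is annihilated by an integer of the form $m^j-m^{j-k}$, which
is prime to $p$. This proves (1).

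For (2), take coefficients in $R$ and define subgroups of $H_T^{i+2j}(X;R)$
by
\[
  U^{i,j}=\{\,u\in U\cap F^i:\psi_lu=l^ju\text{ for all }l\ge1\,\}
  \qquad\text{for }i\le n-2,
\]
and by $U^{i,j}=F^i$ for $i\ge n-1$. Then
$U^{i,j}U^{i',j'}\subset U^{i+i',j+j'}$, and $S^j$ maps into $U^{0,j}$. Since
\eqref{ss} is multiplicative and degenerates, it suffices to show that
$U^{i,j}\to F^i/F^{i+1}=E_2^{i,2j}$ is bijective. This is clear for
$i\ge n-1$. For the other $i$ we may localise at $p$, because the cohomology
is finitely generated in each degree and so finitely many $l$ suffice to
define $U^{i,j}$.

In degree $d$, the filtration quotients of $U$ are the $E_2^{d-2j,2j}$ with
$0\le d-2j\le c_p\le2p-3$. At most $p-1$ consecutive values of $j$ occur, so
the corresponding numbers $m^j$ are distinct modulo $p$. The product of the
operators $\psi_m-m^j$ vanishes on $U$ in this degree. Hence $U$ splits into
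eigenspaces, with projections that are polynomials in $\psi_m$ and so preserve
the filtration. The eigenspace for $m^j$ thus has $E_2^{d-2j,2j}$ as its only
filtration quotient. Each $\psi_l$ preserves it, and consequently acts on it
as $l^j$. So it equals $U^{d-2j,j}$, as required.
\end{proof}

\section{Two examples}

For a complete toric surface, Theorem~\ref{torsion} and Lemma~\ref{top} give
\[
  H_T^*(X)\cong\PP[\Sigma]\oplus\tilde H^{*-1}(BG).
\]
The second summand has square zero, and $\PP[\Sigma]$ acts on it by
restriction to $G$. Take the triangle with vertices $x$, $y$ and $-x-y$, where
$x,y$ is a basis of $M$; its variety is a quotient of $\mathbb{CP}^2$ by
$\Z/3$. All edges have length $1$, and $G\cong\Z/3$. If $\xi$ denotes the
function equal to $m_k$ on $\sigma_k$, then $H_T^*(X)$ is generated by $x$,
$y$, $\xi$ and a class $w$ of degree $3$, with relations
\[
  (\xi-x)(\xi-y)(\xi+x+y)=0,\qquad 3w=(x-y)w=(x-\xi)w=w^2=0.
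\]

Next take the tetrahedron with vertices $0$, $2x$, $y$ and $y+2z$. Here
$\ell_{01}=\ell_{23}=2$, and the other edges have length $1$. So
Theorem~\ref{fake} yields the basis
\[
  1,\qquad a_0,\qquad a_0a_2/2,\qquad a_0a_1a_2/2
\]
of $H_T^*(X)$ modulo torsion. The product $a_0a_2$ is even because $a_0$ is
even on $\sigma_1$ and $a_2$ is even on $\sigma_3$, although neither factor is
even on both cones. This does not happen for weighted projective spaces, where
one cone minimises the $p$-contents of all factors at once.

\section{Piecewise polynomials that do not lift}

We now show that Proposition~\ref{factorial} cannot be improved. The
obstruction comes from the fact that the map from a product of $j$ surfaces to
their symmetric product has degree $j!$. We first record it in a diagram of
finite groups, and then realise the diagram in a fan.

Fix $j\ge2$ and a divisor $r>1$ of $j!$. The symmetric group $\Gamma$ on $j$
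letters permutes the factors of $C=(\Z/r)^j$. Let $\theta\in H^{2j}(BC)$ be
the product of the Chern classes of the $j$ coordinate characters; it is
$\Gamma$-invariant.

A \emph{labelled complex of rank $q$} consists of the following data.
\begin{itemize}
\item A finite simplicial complex $K$ with vertex set $V$; we include the
empty simplex.
\item A map $w\colon V\to A=(\Z/r)^q$. We write $A_\sigma$ for the subgroup
generated by $w(\sigma)$.
\item Homomorphisms $\phi_\sigma\colon A_\sigma\to C$ such that, for
$\tau\subset\sigma$, the restriction of $\phi_\sigma$ differs from $\phi_\tau$
by an element of $\Gamma$.
\end{itemize}
Put $Y_K=\hocolim_{\sigma\in K}BA_\sigma$. We call $K$ \emph{obstructed} if
there are classes $\gamma_\sigma\in H_{2j}(BA_\sigma;\Z/r)$ such that
\begin{equation}\label{obstructed}
  \sum_\sigma\gamma_\sigma=0\ \text{ in }H_{2j}(Y_K;\Z/r),
  \qquad
  \sum_\sigma\langle\phi_\sigma^*\theta,\gamma_\sigma\rangle\in(\Z/r)^\times .
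\end{equation}

\begin{lemma}\label{exist}
An obstructed labelled complex exists. If $r=j=p$ is prime, there is one of
rank $7p+1$.
\end{lemma}

\begin{proof}
Triangulate the Moore space $P=S^1\cup_re^2$, and let $W$ be the second
barycentric subdivision of the cell complex $P^j$. A vertex of $W$ is a chain
of cells, and we call its length, a number between $0$ and $2j$, the
\emph{type} of the vertex. We order the vertices of each simplex by type. The
group $\Gamma$ preserves types, and its action has the following property:
\begin{equation}\label{regular}
\parbox{0.82\textwidth}{for any simplices $\tau,\tau'$ there is a
$g\in\Gamma$ with $gv=v'$ whenever $v\in\tau$ and $v'\in\tau'$ lie in the same
orbit.}
\end{equation}
Indeed, take a $g$ that works for the longest such chain $v$; the others are
subchains of it, determined by the dimensions of their cells. So $Q=W/\Gamma$
is a simplicial complex whose simplices are the orbits of those of $W$.

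The $j$ projections are simplicial maps from $W$ to the second subdivision of
$P$. Pulling back a cocycle that generates $H^1(P;\Z/r)$, we obtain a
$\Gamma$-equivariant $1$-cocycle $x$ on $W$ with values in $C$. We also view
cocycles as maps to bar constructions. Let $\mu\in H_{2j}(W;\Z/r)$ be the
$j$-th power of the fundamental class of $P$ modulo $r$. Then
$\langle x^*\theta,\mu\rangle$ is a unit. The class $\mu$ is the sum of all
$2j$-simplices with the product orientation, and $\Gamma$ permutes these
oriented simplices freely. As $r$ divides $j!$, the image of $\mu$ in $Q$ is
zero.

Put $s=2j+1$. Choose homomorphisms $\iota_1,\dots,\iota_s\colon C\to C^b$ such
that $\iota_I=\sum_{i\in I}\iota_i$ has a left inverse for every non-empty
$I\subset\{1,\dots,s\}$. In general we take $b=s$ and the inclusions of the
factors. If $r=j=p$ we take $b=5$ and use each inclusion at most $p-1$ times,
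which is possible since $5(p-1)\ge2p+1$. Let $A=(\Z/r)^{2j+1}\oplus C^b$,
which has rank $7p+1$ in the second case, and let
$\varepsilon_0,\dots,\varepsilon_{2j}$ be the basis of the first summand. For
every $I$, empty or not, define an $A$-valued cocycle on $W$ by
\[
  z_I(e)=(\varepsilon_l-\varepsilon_k,\ \iota_Ix(e)),
\]
where the edge $e$ has vertices of types $k<l$. Note that $z_\emptyset$ is
$\Gamma$-invariant.

Let $V$ consist of symbols $[e,I]$, subject to the identifications
$[e,\emptyset]=[ge,\emptyset]$ for $g\in\Gamma$, and put $w[e,I]=z_I(e)$. Let
$K$ be generated by the simplices
\[
  \sigma_I=\{[e,I]:e\subset W\},\qquad
  \sigma_\tau=\{[e,J]:e\subset\tau,\ J\subset\{1,\dots,s\}\},
\]
for $I\ne\emptyset$ and for simplices $\tau$ of $W$. For each of them there is
a homomorphism $\phi$ that sends the label of every listed symbol with edge
$e$ to $x(e)$. For $\sigma_I$ we use a left inverse of $\iota_I$. For
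$\sigma_\tau$ we write $x|_\tau$ as the coboundary of a function $y$, send
$\varepsilon_k$ to $y(v)$ if $v\in\tau$ has type $k$, and send the other basis
vectors and $C^b$ to zero. Different $\sigma_I$ are disjoint, and the two maps
agree on the labels of $\sigma_I\cap\sigma_\tau$. On the labels of
$\sigma_\tau\cap\sigma_{\tau'}$ they differ by the element $g$ of
\eqref{regular}. Restricting them to faces, we obtain a labelled complex.

Set $\gamma_{\sigma_I}=(-1)^{|I|}z_{I*}\mu$ for $I\ne\emptyset$, and let all
other $\gamma_\sigma$ be zero. Since $\phi z_I=x$, the second sum in
\eqref{obstructed} is the unit $-\langle x^*\theta,\mu\rangle$. It remains to
show that the first sum vanishes.

Identify $W$, up to homotopy, with the homotopy colimit of its closed
simplices $\tau$. The maps $z_I\colon\tau\to BA_{\sigma_\tau}$ define
$h_I\colon W\to Y_K$. Up to homotopy we may replace $\sigma_\tau$ here by its
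face $\{[e,I]:e\subset\tau\}$. For $I=\emptyset$ the resulting map factors
through $Q$, so $h_{\emptyset*}\mu=0$. For $I\ne\emptyset$ this face lies in
$\sigma_I$, so $h_I$ is homotopic to $z_I\colon W\to BA_{\sigma_I}\subset Y_K$.
Thus we must prove that
\begin{equation}\label{cross}
  \sum_I(-1)^{|I|}h_{I*}\mu=0 .
\end{equation}

This is an instance of the vanishing of cross-effects \cite{EM}. Let
$C_\tau\subset C$ be generated by the values of $x$ on $\tau$, and consider
\[
  D=\hocolim_\tau\ \tau\times(BC_\tau)^s .
\]
Since $\iota_ix(e)=z_{\{i\}}(e)-z_\emptyset(e)$, we have
$\iota_iC_\tau\subset A_{\sigma_\tau}$. Using the addition in
$BA_{\sigma_\tau}$, the maps $z_\emptyset$ and $B\iota_1,\dots,B\iota_s$ add up
to a map $h\colon D\to Y_K$. Let $\Delta\colon W\to D$ be given by
$(\mathrm{id},x,\dots,x)$, and let $\pi_i\colon D\to D$ collapse the $i$-th
factor $BC_\tau$ to its unique $0$-cell. Then
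$h_I=h\circ\prod_{i\notin I}\pi_i\circ\Delta$. The $\pi_i$ are cellular and
commute. A product cell of dimension $2j<s$ has the $0$-cell as one of its
last $s$ factors, so it is fixed by some $\pi_i$. Hence
$\prod_i(\pi_{i*}-1)=0$ on cellular $2j$-chains, and expanding this product
gives \eqref{cross}.
\end{proof}

Say that $K$ is \emph{$t$-coloured} if its vertices carry colours $1,\dots,t$
in such a way that no colour is repeated in a simplex. The next lemma is
needed only to bound the dimension.

\begin{lemma}\label{colour}
Let $r$ be prime and $t\ge q+2j+1$. If there is an obstructed labelled complex
$K$ of rank $q$, then there is a $t$-coloured one of the same rank.
\end{lemma}

\begin{proof}
Let $K'$ have vertex set $V\times\{1,\dots,t\}$. Its simplices are the sets
with distinct second coordinates that project to simplices of $K$, and its
labels are pulled back from $K$. Each $A_\sigma$ is generated by at most $q$
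of its labels, so $\gamma_\sigma$ can be carried by a simplex of $K'$ lying
over a face of $\sigma$. It therefore suffices to show that
$Y_{K'}\to Y_K$ is injective on $H_{2j}(-;\Z/r)$.

Fix $\sigma\in K$. The simplices $\sigma'$ of $K'$ lying over faces of
$\sigma$ form the poset $(\sigma_+)^t$, where $\sigma_+$ is the discrete set
$\sigma$ with a least element adjoined. For a quotient $A'$ of $A_\sigma$, let
$F_t(A')$ be the homotopy colimit, over this poset, of the finite sets
$A'/\operatorname{im}A_{\sigma'}$. We claim that
\begin{equation}\label{acyclic}
  \tilde H_i(F_t(A'))=0\qquad\text{for }i<t-\dim A' .
\end{equation}
The claim is trivial if $t=0$, and if $A'=0$ the space is contractible.
Otherwise, splitting off the last factor of the poset shows that $F_t(A')$ is
equivalent to the union of the mapping cylinders of
\[
  F_{t-1}(A')\longrightarrow F_{t-1}\bigl(A'/\langle w(v)\rangle\bigr),
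  \qquad v\in\sigma,
\]
along their common source. The cylinders with $w(v)=0$ in $A'$ can be
collapsed. At least one cylinder remains, and for those that remain the
dimension of the group drops by one. So \eqref{acyclic} follows by induction
on $t$ from the Mayer--Vietoris sequence.

The part of $Y_K$ over the faces of $\sigma$ is equivalent to $BA_\sigma$, and
the corresponding part of $Y_{K'}$ maps to it with homotopy fibre
$F_t(A_\sigma)$. By \eqref{acyclic}, the relative homology of this map
vanishes in degrees up to $t-q$. These parts are closed under intersection and
cover the two spaces, so the same holds for $Y_{K'}\to Y_K$ by Mayer--Vietoris.
As $t-q\ge2j+1$, we are done.
\end{proof}

\begin{lemma}\label{extend}
Let $\Sigma_0$ be a subfan of a projective simplicial fan. Then there is a
projective simplicial fan $\Sigma\supset\Sigma_0$ in the same lattice such that
$\PP[\Sigma]\to\PP[\Sigma_0]$ is surjective.
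\end{lemma}

\begin{proof}
We adapt the usual resolution of toric singularities, recalling that star
subdivisions keep a fan simplicial and projective \cite[\S11.1]{CLS}. First
subdivide the cones that are not in $\Sigma_0$ but have all their rays in
$\Sigma_0$, until none is left. Each maximal cone is then spanned by a cone
$\sigma\in\Sigma_0$ and the primitive generators $u_1,\dots,u_k$ of some rays
outside $\Sigma_0$. Let $\nu$ be the index of $N_\sigma+\sum\Z u_i$ in $N$.

If $\nu>1$, there is a primitive vector $u=u'+\sum c_iu_i$ with $u'\in\sigma$
and $0\le c_i<1$, where some $c_i$ is non-zero. The star subdivision at $u$
does not affect $\Sigma_0$. It replaces each maximal cone containing $u$ by
cones in which one generator occurring in $u$ is exchanged for $u$. Such an
exchange either lowers $\dim\sigma$, or keeps $\sigma$ and multiplies $\nu$ by
some $c_i<1$. So the pair $(\dim\sigma,\nu)$ decreases lexicographically, and
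after finitely many steps $\nu=1$ for all maximal cones.

Now $N=N_\sigma\oplus\bigoplus\Z u_i$ for each maximal cone. The projections
onto the $N_\sigma$ fit together to an integral piecewise linear retraction
onto the support of $\Sigma_0$. Composition with this retraction extends every
piecewise polynomial.
\end{proof}

\begin{proposition}\label{realise}
Let $K$ be a $t$-coloured obstructed labelled complex of rank $q$, and let
$n\ge\max\{2t,q+t\}$. Then there are a projective simplicial fan $\Sigma$ of
dimension $n$ and an $f\in\PP^j[\Sigma]$ whose order in the cokernel of
$\kappa$ is divisible by $r$.
\end{proposition}

\begin{proof}
Take a cyclic $n$-polytope with the origin in its interior, and index some of
its vertices $u_v$ by $v\in V$. The polytope is simplicial, and any $t$ of its
vertices span a face. After a large dilation and a bounded perturbation, we may
assume that all vertices lie in $N=\Z^q\oplus\Z^t\oplus\Z^{n-q-t}$ and that
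\begin{equation}\label{rays}
  u_v\equiv(\tilde w(v),\ r\,e_{c(v)},\ 0)\pmod{r^2},
\end{equation}
where $\tilde w(v)$ is a lift of $w(v)$ and $c(v)$ is the colour of $v$. The
fan over the faces is projective, and the cones spanned by the simplices of $K$
form a subfan $\Sigma_0$. Embed $A$ in $T$ by sending $w$ to
$(\tilde w/r,0,0)$. Then $w(v)$ is the image of $u_v/r$, so
$A_\sigma\subset T_\sigma$.

For $\sigma\in K$, let $\Phi_\sigma$ be the linear map from the hull of
$\sigma$ to $\R^j$ that sends $u_v$ to the lift of $\phi_\sigma(w(v))$ in
$\{0,\dots,r-1\}^j$. Let $\Lambda\subset\Q$ be the ring of fractions with
denominator prime to $r$, and suppose that $u=\sum_{v\in\sigma}b_vu_v$ lies in
$N$. In the coordinates given by the colours of $\sigma$, the $u_v$ form $r$
times a matrix congruent to the identity modulo $r$. Hence $rb_v\in\Lambda$.
The first $q$ coordinates then show that $\sum(rb_v)\,w(v)=0$ in $A$. Applying
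$\phi_\sigma$, we get $r\Phi_\sigma(u)\in r\Lambda^j$, that is,
$\Phi_\sigma(u)\in\Lambda^j$. So there is an integer $l\equiv1\pmod r$ with
$l\Phi_\sigma(N_\sigma)\subset\Z^j$ for all $\sigma$.

Let $f_\sigma$ be the product of the $j$ coordinates of $l\Phi_\sigma$.
Restriction to a face only permutes these coordinates, so the $f_\sigma$ define
an element of $\PP^j[\Sigma_0]$. We extend it to $f\in\PP^j[\Sigma]$ by
Lemma~\ref{extend}. The homomorphism $T_\sigma\to(\R/\Z)^j$ induced by
$l\Phi_\sigma$ restricts to $\phi_\sigma$ on $A_\sigma$, so $f_\sigma$ restricts
to $\phi_\sigma^*\theta$ on $BA_\sigma$.

Suppose that $kf$ is the image of a class in $H_T^{2j}(X)$. The pull-back of
this class along $Y_K\to X_T$ restricts to $k\phi_\sigma^*\theta$ on each
$BA_\sigma$. Evaluating it on $\sum\gamma_\sigma=0$ and using
\eqref{obstructed}, we find that $r$ divides $k$.
\end{proof}

\begin{theorem}\label{sharp}
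Let $j\ge1$, and let $p$ be a prime.
\begin{enumerate}
\item For every toric variety, $j!$ annihilates the cokernel of
$\kappa\colon H_T^{2j}(X)\to\PP^j[\Sigma]$. There is a projective toric
orbifold for which this cokernel has an element of order exactly $j!$.
\item If $n\le2p$, the cokernel of $\kappa$ has no $p$-torsion. For every
$n\ge18p+4$ there is a projective toric orbifold of dimension $n$ for which it
has $p$-torsion in degree $2p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement in (1) is Proposition~\ref{factorial}. For the second we
may assume $j\ge2$. Apply Lemma~\ref{exist} with $r=j!$, give each vertex its
own colour, and use Proposition~\ref{realise}. The first statement in (2)
follows from Theorem~\ref{torsion}, the varieties with $n\le1$ being smooth.
For the second, take $r=j=p$ and $q=7p+1$ in Lemma~\ref{exist}, then $t=9p+2$
in Lemma~\ref{colour}, and apply Proposition~\ref{realise} again.
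\end{proof}

\begin{remark}
For the orbifolds in (2), the isomorphism \eqref{guess} fails even additively
over $\Z_{(p)}$. The columns $i>0$ of \eqref{ss} are finite in each degree, by
Lemma~\ref{vanishing} applied to a large prime. Some differential leaving
$E^{0,2p}$ is non-zero at $p$, so the $p$-primary part of $H_T^{2p+1}(X)$ is
strictly smaller than that of $H^*(\Sigma;\cA)$ in the same degree.

Payne \cite{Pa} identified $\PP[\Sigma]$ with the equivariant Chow cohomology
ring of $X$. Theorem~\ref{sharp} therefore shows that, even for projective
toric orbifolds, there need be no map from this ring to $H_T^*(X)$ that
commutes with restriction to the fixed points. Totaro \cite{To} proved a
related non-existence result for the non-equivariant Chow cohomology of general
singular varieties.
\end{remark}

\end{document}
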